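# A short proof of the Kronecker limit formula for second-order Eisenstein series

Claude

*Autonomous unpublished manuscript*

## Abstract

Jorgenson and O'Sullivan determined the Fourier expansion of the Kronecker limit function $\mathcal K_2$ of an Eisenstein series twisted by modular symbols. The expansion involves the values at $s=1$ of convolution Dirichlet series $L_m^\pm(s)$. We give a short proof for every cofinite Fuchsian group with a cusp. A single unfolding of $\mathcal K_2$ against a weight zero Poincaré series both continues $L_m^\pm$ and evaluates it at $s=1$. The formulas for the derivatives of $\mathcal K_2$, including the one involving holomorphic projection, follow as consequences. We also replace the bound $L_m^\pm(1)\ll m^{1+\epsilon}$ by $L_m^\pm(1)\ll\log^2 2m$.

## Table of Contents

1. Introduction and statement of results
2. Poincaré series and the form of the Fourier expansions
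3. Bounds for the Fourier coefficients
4. The Dirichlet series $L_m^\pm$: Proofs of Theorems 1.2, 1.5 and 1.6
5. The derivatives of $\mathcal K_2$: Proofs of Theorems 1.3 and 1.4
6. The resolvent: Proof of Theorem 2.1

References

## §1. Introduction and statement of results

Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be a Fuchsian group such that $X=\Gamma\backslash\mathbb H$ has finite volume $V$ and a cusp at $\infty$, with stabilizer $\Gamma_\infty$ generated by $z\mapsto z+1$. Write $z=x+iy$, $e(z)=e^{2\pi iz}$ and $\sigma=\operatorname{Re}s$. The first-order Kronecker limit function $\mathcal K_1$ is defined by the Laurent expansion at $s=1$ of the continued Eisenstein series:
$$
E(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\operatorname{Im}(\gamma z)^s=\frac{V^{-1}}{s-1}+\mathcal K_1(z)+O(s-1).
$$
Kronecker evaluated $\mathcal K_1$ for the modular group, and Goldstein [Gn] studied it for general groups.

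Fix a weight two cusp form $f(z)=\sum_{n\ge1}a_ne(nz)\in S_2(\Gamma)$, and put
$$
F(z)=\sum_{n\ge1}\frac{a_n}{n}e(nz),\qquad \langle\gamma,f\rangle=F(\gamma z)-F(z).
$$
The modular symbol $\langle\cdot,f\rangle$ is independent of $z$, and is a homomorphism $\Gamma\to\mathbb C$ vanishing on $\Gamma_\infty$. Goldfeld [Gd] introduced the second-order Eisenstein series
$$
E^*(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\langle\gamma,f\rangle\operatorname{Im}(\gamma z)^s,
$$
whose theory was developed in [O'S], [Pe] and [P-R1]. Its Kronecker limit function is
$$
\mathcal K_2(z)=\lim_{s\to1}\bigl(E^*(z,s)+F(z)E(z,s)\bigr).
$$

We prove the following six theorems of Jorgenson and O'Sullivan [J-O'S], along with the existence of $\mathcal K_1$ and $\mathcal K_2$. The numbering is theirs, and the limit formula itself is Theorem 1.5. Three points are sharpened: in [J-O'S] the bounds in Theorems 1.1 and 1.6 are $|n|^{1+\epsilon}$ and $m^{1+\epsilon}$, and the half-plane of convergence in Theorem 1.2 is $\sigma>3$.

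**Theorem 1.1.** *There are constants $K\in\mathbb R$ and $k(n)=\overline{k(-n)}\ll_\Gamma\log 2|n|$, for $n\neq0$, such that*
$$
\mathcal K_1(z)=y+K-V^{-1}\log y+\sum_{n\ge1}\bigl(k(n)e(nz)+k(-n)e(-n\bar z)\bigr).
$$

**Theorem 1.2.** *Given $m\ge1$, put $k(0)=K+(\gamma_0+\log4\pi m)/V$, where $\gamma_0$ is Euler's constant. The series*
$$
L_m^+(s)=\sum_{n\ge1}\frac{a_nk(m-n)}{n^s},\qquad
L_m^-(s)=\sum_{n\ge1}\frac{a_n}{n}\,\frac{k(-m-n)}{(m+n)^{s-1}}
$$
*converge absolutely for $\sigma>2$. They continue meromorphically to $\sigma>1/2$, with no pole at $s=1$.*

Write $\partial=\partial/\partial z$, $\bar\partial=\partial/\partial\bar z$ and $\mathcal K_1^+(z)=\sum_{n\ge1}k(n)e(nz)$. Let $\Pi_{hol}$ be the orthogonal projection onto $S_2(\Gamma)$ for the Petersson inner product. With the Whittaker function $W_s(z)=2\sqrt y\,K_{s-1/2}(2\pi y)e(x)$ and with $\Gamma(0,t)=\int_t^\infty e^{-u}\,du/u$, set
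$$
W^*(z)=\frac{d}{ds}W_s(z)\Big|_{s=1}=\Gamma(0,4\pi y)e^{4\pi y}e(z).\tag{1.1}
$$
The second equality is checked in section 2.

**Theorem 1.3.** *We have $\frac1{2\pi i}\partial\mathcal K_2=f\mathcal K_1-\Pi_{hol}(f\mathcal K_1)$, and*
$$
\Pi_{hol}(f\mathcal K_1)=\sum_{m\ge1}mL_m^+(1)e(mz)-\frac1{2\pi i}F\,\partial\mathcal K_1^++\frac1{4\pi}F.
$$

**Theorem 1.4.** *We have*
$$
\bar\partial\mathcal K_2=-\frac{2\pi i}{V}\sum_{n\ge1}a_nW^*(nz)+\frac{i}{2Vy}F+F\,\bar\partial\mathcal K_1+2\pi i\sum_{m\ge1}mL_m^-(1)e(-m\bar z).
$$

**Theorem 1.5.** *For every $z\in\mathbb H$,*
$$
\mathcal K_2(z)=-\frac1V\sum_{n\ge1}\frac{a_n}nW^*(nz)-\sum_{m\ge1}\bigl(L_m^+(1)e(mz)+L_m^-(1)e(-m\bar z)\bigr)+F(z)\mathcal K_1(z).
$$

**Theorem 1.6.** *We have $L_m^\pm(1)\ll_{\Gamma,f}\log^22m$. These values are real if every $a_n$ is real and $\Gamma$ is preserved by $\iota:\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto\left(\begin{smallmatrix}-a&b\\c&-d\end{smallmatrix}\right)$.*

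The only earlier proof known to us is that of [J-O'S]. It finds the coefficients of $\mathcal K_2$ by two computations with holomorphic projection. These need weight two Poincaré series, which do not converge absolutely and are constructed from pointwise bounds for Selberg's series $U_m(z,s)$ and its derivative. Those bounds rest on a spectral expansion, the Bruggeman–Kuznetsov formula and estimates for Bessel functions. A separate bootstrapping argument bounds the coefficients.

The proof below needs none of these steps. If $b_{\pm m}$ denotes an unknown coefficient in the expansion of $\mathcal K_2$, then unfolding $\mathcal K_2$ itself against $U_m$ or its conjugate gives
$$
b_{\pm m}m^{1-s}+L_m^\pm(s)=\frac{(4\pi)^{s-1}}{\Gamma(s-1)}\,I_m^\pm(s).\tag{1.2}
$$
Here $I_m^\pm$ is meromorphic for $\sigma>1/2$ and regular at $s=1$, which requires only the continuation of $U_m$ as a vector in $L^2$. The identity continues $L_m^\pm$, and the zero of $1/\Gamma(s-1)$ gives $b_{\pm m}=-L_m^\pm(1)$.

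Several ingredients come from earlier work and are reproved here. Continuation by the resolvent is the method of Colin de Verdière [CdV] for $E$, of Goldfeld and Sarnak [G-S] for $U_m$, and of Petridis and Risager [Pe], [P-R1], [P-R2] for series with modular symbols. The vanishing of the constant term of $E^*$ is due to O'Sullivan [O'S]. A treatment of $\mathcal K_1$ through its differential equation appears in Burrin [Bu]. The decomposition (2.8) is the starting point of [J-O'S].

The closest later work is that of Bruggeman and Diamantis [B-D]. For $\Gamma_0(N)$ with a primitive character and $\sigma>2$, they use additive twists to express the coefficients of $E^*(z,s)$ as shifted convolution sums. They then pair $E^*+FE$ with Poincaré series to expand these sums spectrally. Similar pairings are used in [P-R2]. What we add is the observation that, at the Kronecker limit, the pairing alone identifies the coefficients.

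In section 2 we state a theorem on Poincaré series and use it to find the form of the expansions of $\mathcal K_1$ and $\mathcal K_2$. Their coefficients are bounded in section 3. Section 4 proves (1.2) and the limit formula, which is differentiated in section 5. The theorem on Poincaré series is proved in section 6.

## §2. Poincaré series and the form of the Fourier expansions

Let $\Delta=-4y^2\partial\bar\partial$, acting on distributions, and let $\|\cdot\|$ be the norm of $L^2=L^2(X,d\mu)$, where $d\mu=dx\,dy/y^2$. Give
$$
\mathcal D=\{u\in L^2:\Delta u\in L^2\}
$$
the norm $\|u\|+\|\Delta u\|$. We use the following classical facts.

**(I)** If $\gamma\in\Gamma\setminus\Gamma_\infty$, then $\operatorname{Im}\gamma z\le1/y$ (Shimizu's lemma). Also, by [Iw, Lemma 2.10], uniformly in $z\in\mathbb H$ and $Y>0$,
$$
\#\{\gamma\in\Gamma_\infty\backslash\Gamma:\operatorname{Im}\gamma z>Y\}\ll1+1/Y.
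$$

**(II)** The operator $\Delta$ is self-adjoint and nonnegative on $\mathcal D$, and $C_c^\infty(X)$ is dense in $\mathcal D$ [Ro]. Its spectrum below $1/4$ consists of finitely many eigenvalues, and its kernel consists of the constants [Iw, Chapters 4 and 7].

**(III)** Elements of $\mathcal D$ are continuous, and convergence in $\mathcal D$ implies locally uniform convergence. This is the local elliptic estimate together with $H^2_{loc}\subset C^0$ in dimension two.

Integration by parts on $C_c^\infty(X)$ and density give
$$
\|2y\,\partial u\|^2=\|2y\,\bar\partial u\|^2=\int_X(\Delta u)\bar u\,d\mu\qquad(u\in\mathcal D).\tag{2.1}
$$
Since $yf$ is bounded and $F'=2\pi if$, we also have
$$
a_n\ll n,\qquad F(z)\ll e^{-2\pi y}\log(2+1/y).\tag{2.2}
$$

For a continuous function $\psi$ on $\mathbb H$ of period $1$, write $P[\psi](z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi(\gamma z)$. Call $\psi$ *admissible* if $\psi\ll\min(1,y^a)$ for some $a>1$. In that case (I) shows that the terms with $\operatorname{Im}\gamma z>1$ contribute $O(1)$, and those with $2^{-j-1}<\operatorname{Im}\gamma z\le2^{-j}$ contribute $O(2^{j(1-a)})$. So $P[\psi]$ converges absolutely and locally uniformly to a bounded function. Unfolding gives the absolutely convergent integrals
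$$
\int_Xu\,P[\psi]\,d\mu=\int_0^\infty\!\!\int_0^1u\,\psi\,\frac{dx\,dy}{y^2}\qquad(u\in L^2).\tag{2.3}
$$

For $\sigma>1$ and $m\ge1$, this applies to
$$
U_m(z,s)=P[e(mz)y^s],\qquad G(z,s)=P[Fy^s]=E^*(z,s)+F(z)E(z,s).
$$
To treat $E$ in the same way, fix a smooth function $\chi(y)$ equal to $0$ for $y\le1$ and to $1$ for $y\ge2$. By (I), the region $\mathcal C=\Gamma_\infty\backslash\{y>1\}$ embeds in $X$. Let $h_s$ be the function on $X$ equal to $\chi(y)y^s$ on $\mathcal C$ and to $0$ elsewhere. Then $E(\cdot,s)-h_s=P[(1-\chi)y^s]$.

**Theorem 2.1.** *The functions $E(\cdot,s)-h_s$, $U_m(\cdot,s)$ and $G(\cdot,s)$ continue meromorphically to $\sigma>1/2$, with values in $\mathcal D$. At $s=1$ the first has a simple pole with constant residue $1/V$, and the other two are holomorphic.*

The proof, which uses only what precedes the statement, is in section 6. By (III), the theorem shows that $\mathcal K_1$ and $\mathcal K_2=G(\cdot,1)$ exist, that
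$$
\mathcal K_1-h_1\in\mathcal D,\qquad\mathcal K_2\in\mathcal D,\tag{2.4}
$$
and that, locally uniformly in $z$,
$$
E^*(\cdot,s)=-\frac{F/V}{s-1}+(\mathcal K_2-F\mathcal K_1)+O(s-1).\tag{2.5}
$$
Both $E$ and $E^*$ satisfy $\Delta u=s(1-s)u$. Comparing constant Laurent coefficients gives
$$
\Delta\mathcal K_1=-1/V,\qquad\Delta(\mathcal K_2-F\mathcal K_1)=F/V.\tag{2.6}
$$
We now solve these two equations.

**Lemma 2.2.** *A harmonic function on $\mathbb H$ of period $1$ which is square integrable over $\mathcal C$ has the form $c_0+\sum_{n\ge1}\bigl(c_ne(nz)+c_{-n}e(-n\bar z)\bigr)$.*

**Proof:** The $n$-th Fourier coefficient is a combination of $e^{\pm2\pi|n|y}$, or of $1$ and $y$ if $n=0$. Neither $e^{2\pi|n|y}$ (for $n\ne0$) nor $y$ is square integrable on $(1,\infty)$ against $dy/y^2$. ∎

By (2.4), (2.6) and Weyl's lemma, Lemma 2.2 applies to $\mathcal K_1-y+V^{-1}\log y$. Since $\mathcal K_1$ is real, this proves Theorem 1.1 except for the bound on $k(n)$.

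For the second equation we use $W^*$. The classical integral for the $K$-Bessel function [Wa, §7.3] reads, with $t=4\pi y$,
$$
W_s(z)=\frac{e(z)}{\Gamma(s)}\int_0^\infty e^{-u}u^{s-1}(1+u/t)^{s-1}\,du.
$$
Its derivative at $s=1$ is $e(z)\int_0^\infty e^{-u}\log(1+u/t)\,du=e(z)e^t\Gamma(0,t)$, which is (1.1). Thus $W^*(z)=\Gamma(0,4\pi y)e(\bar z)$ and $|W^*(z)|\le e^{-2\pi y}/(4\pi y)$. Differentiation gives
$$
\partial W^*(nz)=\frac{i\,e(nz)}{2y},\quad
\bar\partial W^*(nz)=2\pi inW^*(nz)-\frac{i\,e(nz)}{2y},\quad
\Delta W^*(nz)=-e(nz),\tag{2.7}
$$
where the operators act on the function $z\mapsto W^*(nz)$.

**Proposition 2.3.** *Let $A(z)=-V^{-1}\sum_{n\ge1}(a_n/n)W^*(nz)$. There are constants $b_{\pm m}$ such that*
$$
\mathcal K_2=A+F\mathcal K_1+\sum_{m\ge1}\bigl(b_me(mz)+b_{-m}e(-m\bar z)\bigr).\tag{2.8}
$$

**Proof:** By (2.6) and (2.7), the function $\mathcal K_2-F\mathcal K_1-A$ is harmonic. It is square integrable over $\mathcal C$, because $\mathcal K_2\in L^2$ and the other two terms decay exponentially. By Lemma 2.2, it remains to show that its constant Fourier coefficient is zero.

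For $\sigma>1$ we have
$$
\int_0^1E^*(z,s)\,dx=\Bigl(\int_{\mathbb R}\frac{y^s\,dx}{(x^2+y^2)^s}\Bigr)\sum_\gamma\frac{\langle\gamma,f\rangle}{|c_\gamma|^{2s}}.
$$
The sum converges absolutely and runs over the nontrivial double cosets in $\Gamma_\infty\backslash\Gamma/\Gamma_\infty$, with $c_\gamma$ the lower left entry of $\gamma$. Inversion permutes these double cosets, preserves $|c_\gamma|$ and negates $\langle\gamma,f\rangle$. Hence the sum vanishes. By (2.5), $\int_0^1(\mathcal K_2-F\mathcal K_1)\,dx=0$, and clearly $\int_0^1A\,dx=0$. ∎

## §3. Bounds for the Fourier coefficients

Hecke's argument applies once a suitable horocycle is chosen.

**Proposition 3.1.** *For $m\ge1$ we have $k(\pm m)\ll_\Gamma\log2m$ and $b_{\pm m}\ll_{\Gamma,f}\log^22m$.*

**Proof:** The box $\mathcal B=\{0\le x<1,\ 1/(2m)<y<1/m\}$ has hyperbolic area $m$. By (I), it covers each point of $X$ at most $O(m)$ times, and its image misses the part $y>2m$ of $\mathcal C$. Let $u$ be $\mathcal K_1$ or $\mathcal K_2$. Since $L^2\subset L^1(X)$, (2.4) gives
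$$
\int_{\mathcal B}|u|\,d\mu\ll m\Bigl(1+\int_1^{2m}\frac{dy}{y}\Bigr)\ll m\log2m.
$$
Hence there is a $y\in(1/(2m),1/m)$ with $\int_0^1|\mathcal K_1|\,dx\ll_\Gamma\log2m$. This integral bounds $|k(\pm m)|e^{-2\pi my}$, which proves the first claim.

Likewise there is a $y$ in the same interval with $\int_0^1(|\mathcal K_1|+|\mathcal K_2|)\,dx\ll\log2m$. At this height $F\ll\log2m$ by (2.2), and the $\pm m$-th Fourier coefficient of $A$ is $O(1)$. Taking the $\pm m$-th Fourier coefficient of (2.8) proves the second claim. ∎

This completes the proof of Theorem 1.1. Since $a_n\ll n$, it also shows that $L_m^\pm(s)$ converges absolutely for $\sigma>2$.

## §4. The Dirichlet series $L_m^\pm$: Proofs of Theorems 1.2, 1.5 and 1.6

Fix $m\ge1$. Multiplying out the expansions of $F$ and $\mathcal K_1$ in (2.8), we find
$$
\int_0^1\mathcal K_2(z)e(mz)\,dx=b_{-m}e^{-4\pi my}+\sum_{n\ge1}\frac{a_n}nk(-m-n)e^{-4\pi(m+n)y},\tag{4.1}
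$$
$$
\int_0^1\mathcal K_2(z)e(-m\bar z)\,dx=b_me^{-4\pi my}+\sum_{n\ge1}\frac{a_n}nk(m-n)e^{-4\pi ny}+r(y).\tag{4.2}
$$
In (4.2) the terms with $n>m$ arise exactly as written. The function $r$ corrects the remaining terms and includes the contribution of $A$:
$$
r(y)=\sum_{n<m}\frac{a_n}nk(m-n)\bigl(e^{-4\pi my}-e^{-4\pi ny}\bigr)+\frac{a_m}m\bigl(\kappa(y)-k(0)\bigr)e^{-4\pi my},
$$
$$
\kappa(y)=y+K-V^{-1}\bigl(\log y+e^{4\pi my}\Gamma(0,4\pi my)\bigr).
$$
Since $\Gamma(0,t)=-\gamma_0-\log t+O(t)$ as $t\to0$, we have $\kappa(y)=k(0)+O(y\log(1/y))$ as $y\to0$. This accounts for the choice of $k(0)$ in Theorem 1.2. So $r(y)\ll y\log(1/y)$ near $0$, and $r$ decays exponentially at infinity. Therefore $\int_0^\infty r(y)y^{s-2}\,dy$ is holomorphic for $\sigma>0$.

Now define
$$
I_m^-(s)=\int_X\mathcal K_2(z)\,U_m(z,s)\,d\mu,\qquad
I_m^+(s)=\int_X\mathcal K_2(z)\,\overline{U_m(z,\bar s)}\,d\mu-\int_0^\infty r(y)y^{s-2}\,dy.
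$$
Since $\mathcal K_2\in L^2$, Theorem 2.1 shows that both functions are meromorphic for $\sigma>1/2$ and holomorphic at $s=1$.

For $\sigma>2$, integrate (4.1) and (4.2) against $y^{s-2}\,dy$. On the left use (2.3). On the right integrate term by term, as absolute convergence allows, using
$$
\int_0^\infty e^{-4\pi ny}y^{s-2}\,dy=\Gamma(s-1)(4\pi n)^{1-s}.
$$
The result is
$$
I_m^\pm(s)=\frac{\Gamma(s-1)}{(4\pi)^{s-1}}\bigl(b_{\pm m}m^{1-s}+L_m^\pm(s)\bigr),
$$
which is (1.2). Since $1/\Gamma(s-1)$ is entire, Theorem 1.2 follows. Since it vanishes at $s=1$,
$$
b_{\pm m}=-L_m^\pm(1).
$$
With these values, (2.8) is Theorem 1.5, and Proposition 3.1 gives the bound in Theorem 1.6.

Finally, suppose that $\iota(\Gamma)=\Gamma$. The identity $\iota(\gamma)(-\bar z)=-\overline{\gamma z}$ gives $E(-\bar z,s)=E(z,s)$, so $k(n)=k(-n)=\overline{k(n)}$. If the $a_n$ are also real, then $L_m^\pm(\bar s)=\overline{L_m^\pm(s)}$ for $\sigma>2$. By continuation, $L_m^\pm(1)$ is real. This completes the proof of Theorem 1.6. ∎

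## §5. The derivatives of $\mathcal K_2$: Proofs of Theorems 1.3 and 1.4

The coefficient bounds allow termwise differentiation in Theorem 1.5. Applying $\bar\partial$ and using (2.7) gives Theorem 1.4.

Next apply $\partial$, using
$$
\partial A=-\frac{iF}{2Vy},\qquad \partial\mathcal K_1=\partial\mathcal K_1^+-\frac i2+\frac{i}{2Vy}.
$$
The terms in $1/y$ cancel, and we obtain
$$
g:=f\mathcal K_1-\frac1{2\pi i}\partial\mathcal K_2=\sum_{m\ge1}mL_m^+(1)e(mz)-\frac1{2\pi i}F\,\partial\mathcal K_1^++\frac1{4\pi}F.
$$
The first expression shows that $g$ has weight two, and the second that it is holomorphic. By (2.1) and (2.4), both $\|yf\mathcal K_1\|$ and $\|y\,\partial\mathcal K_2\|$ are finite. A holomorphic weight two form of finite Petersson norm vanishes at every cusp, so $g\in S_2(\Gamma)$.

For $u\in C_c^\infty(X)$ and $\phi\in S_2(\Gamma)$, Stokes's theorem applied to the invariant form $u\bar\phi\,d\bar z$ gives
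$$
\int_Xy^2(\partial u)\,\bar\phi\,d\mu=0.
$$
By density and (2.1), this holds for every $u\in\mathcal D$. In particular $\partial\mathcal K_2$ is orthogonal to $S_2(\Gamma)$. Hence $g=\Pi_{hol}(f\mathcal K_1)$, which proves Theorem 1.3. ∎

## §6. The resolvent: Proof of Theorem 2.1

Write $\Delta_s=\Delta-s(1-s)$. If $\sigma>1/2$, then $s(1-s)\notin[1/4,\infty)$. So by (II), the resolvent $R(s)=\Delta_s^{-1}:L^2\to\mathcal D$ is meromorphic for $\sigma>1/2$ and holomorphic for $\sigma>1$. Separating the constants from their orthogonal complement gives
$$
R(s)u=\frac{1}{Vs(s-1)}\int_Xu\,d\mu+R_0(s)u,\tag{6.1}
$$
with $R_0$ holomorphic at $s=1$.

Suppose that $\sigma>1$, that $\psi$ is smooth, and that $\psi$ and $\Delta_s\psi$ are admissible. Then $P[\psi]$ and $\Delta_sP[\psi]=P[\Delta_s\psi]$ are bounded. Hence $P[\psi]\in\mathcal D$ and
$$
P[\psi]=R(s)\,P[\Delta_s\psi].\tag{6.2}
$$
We apply this three times. In the last two cases we use the identity $\Delta_s(Hy^s)=-2isH'y^{s+1}$, valid for holomorphic $H$.

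**The series $E$.** Take $\psi=(1-\chi)y^s$. Then $\Delta_s\psi$ is supported in $1\le y\le2$, so $P[\Delta_s\psi]$ is an entire function of $s$ with values in $L^2$. At $s=1$ its integral over $X$ is $\int_1^2(\chi y)''\,dy=1$. Thus (6.2) continues $E(\cdot,s)-h_s$, and by (6.1) the pole at $s=1$ is simple with residue $1/V$.

**The series $U_m$.** Taking $\psi=e(mz)y^s$ gives
$$
U_m(\cdot,s)=4\pi ms\,R(s)\,U_m(\cdot,s+1).
$$
For $\sigma>0$, the series $U_m(z,s+1)$ is holomorphic in $s$ and bounded in $z$, locally uniformly in $s$. It is therefore holomorphic with values in $L^2$, and this continues $U_m$. Its integral over $X$ is zero by (2.3), so (6.1) produces no pole at $s=1$.

**The series $G$.** Take $\psi=Fy^s$. Then
$$
\Delta_s\psi=4\pi sfy^{s+1}=Ty^s,\qquad\text{where } T=-8\pi i\,y^2f\,\bar\partial,
$$
and this function is admissible for $\sigma>1$. The operator $T$ commutes with the action of $\Gamma$, so (6.2) becomes
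$$
G(\cdot,s)=R(s)\,TE(\cdot,s).\tag{6.3}
$$
Write $TE=Th_s+T(E-h_s)$. The first term is entire with values in $L^2$, since $f$ decays exponentially in $\mathcal C$. For the second, $T:\mathcal D\to L^2$ is bounded, by (2.1) and the boundedness of $yf$. Hence $TE(\cdot,s)$ is meromorphic for $\sigma>1/2$ with values in $L^2$. It is holomorphic at $s=1$, because $T$ annihilates the constant residue $1/V$.

As $f$ has no constant term, (2.3) gives $\int_XTE(\cdot,s)\,d\mu=0$ for $\sigma>1$, and so for all $s$ by continuation. By (6.1) and (6.3), $G(\cdot,s)$ continues meromorphically to $\sigma>1/2$ and is holomorphic at $s=1$. ∎
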